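\documentclass[a4paper,11pt,fleqn]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=27mm]{geometry}
\usepackage{hyperref}

\newcommand{\p}{\partial}
\newcommand{\R}{\mathbb R}
\newcommand{\CC}{{\rm C}}
\newcommand{\DO}{{\rm DO}}
\newcommand{\supp}{\mathop{\rm supp}\nolimits}
\newcommand{\dist}{\mathop{\rm dist}\nolimits}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem*{notation*}{Notation}

\begin{document}

\par\noindent{\LARGE\bf Linear ordinary differential equations\\ with several parameters on arbitrary domains\par}

\vspace{7mm}\par\noindent\hspace*{8mm}\parbox{140mm}{\small
We characterize the open sets on which linear ordinary differential equations and systems with any number of parameters are solvable, in every class from real analytic functions to distributions. For each individual operator the condition is that the space of leaves of the domain be Hausdorff. We also determine the common zero set of the solutions of a generic homogeneous equation with real analytic coefficients. This extends the main theorems of Boyko, Kunzinger and Popovych and, already for one parameter, removes their additional hypotheses on Wronskians and on connected slices. Finally, we give a necessary and sufficient condition for a single inhomogeneous equation on an arbitrary open set to have a classical solution. It involves an iteration of countable length, and no countable ordinal bounds this length, even for $u_x=f$ in the plane.
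}\par\vspace{5mm}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\section{Introduction}\label{sec:intro}

A linear ordinary differential equation on an interval, with continuous coefficients and nonvanishing leading coefficient, has a basis of homogeneous solutions whose Wronskian has no zeros. Variation of constants then solves it for every right hand side \cite[Chapter~IV]{Hartman}. Both facts may fail when the equation contains parameters and the solutions have to depend continuously on them. We study equations
\begin{equation}\label{eq:P}
Pu\equiv\sum_{i=0}^p g^i(t,x)\,\p_x^iu=f(t,x)
\end{equation}
on an arbitrary nonempty open set $\Omega\subseteq\R^n_t\times\R_x$, where $n,p\geqslant1$. The functions $u$ and $f$ take values in~$\R^m$, the $g^i$ are continuous $m\times m$ matrices, and $g^p$ is invertible everywhere. Thus scalar equations and first-order systems are both included. Put $d:=mp$. For the \emph{jet} $v=(u,\p_xu,\dots,\p_x^{p-1}u)\in\R^d$, equation~\eqref{eq:P} becomes
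\begin{equation}\label{eq:system}
v_x=A(t,x)v+F(t,x),\qquad F=\big(0,\dots,0,(g^p)^{-1}f\big),
\end{equation}
with $A$ the block companion matrix. Along a segment $\{t\}\times[a,x]\subset\Omega$ its solutions are
\begin{equation}\label{eq:voc}
v(t,x)=M(t;x,a)\,v(t,a)+\int_a^xM(t;x,x')F(t,x')\,{\rm d}x',
\end{equation}
where $M=M_P$ is the transition matrix of the homogeneous system.

Our starting point is the work of Boyko, Kunzinger and Popovych~\cite{BKP} on the case $n=1$. They call $\Omega$ \emph{$x$-simple} if each slice $\Omega_t:=\{x\mid(t,x)\in\Omega\}$ is an interval or empty, and they prove the following.
\begin{itemize}\itemsep=0ex
\item All equations~\eqref{eq:P} are solvable exactly when all components of~$\Omega$ are $x$-simple. Otherwise every $P$ has an infinite-dimensional cokernel \cite[Theorems~4.3 and~4.4]{BKP}.
\item All homogeneous equations have a fundamental set of solutions \emph{with nonvanishing Wronskian} exactly when $\Omega$ is $x$-simple \cite[Theorem~3.4]{BKP}.
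\item If $\Omega$ has no $x$-simple piece (Definition~\ref{def:piece}), some homogeneous equations have only the zero solution. Their coefficients are analytic in~$x$. They are obtained analytic in $(t,x)$ \emph{under the hypothesis that $\Omega_t$ is connected for a dense set of~$t$} \cite[Theorems~3.10 and~3.11]{BKP}.
\end{itemize}

For $n\geqslant2$ the first of these statements is false (Example~\ref{ex:helix}). The correct condition is that the space of connected components of the slices be Hausdorff, in which case we call $\Omega$ \emph{$x$-separated}. We prove the following for all $n$, $m$ and~$p$.
\begin{enumerate}\itemsep=0ex
\item Any one operator $P$ with coefficients of the appropriate class is solvable for all right hand sides in $\CC^r$, $\CC^\infty$, $\CC^\omega$ or $\mathcal D'$ if and only if $\Omega$ is $x$-separated. Otherwise solvability fails for a generic real analytic right hand side, for smooth $P$ even in distributions, and the cokernel has the dimension of the continuum (Theorem~\ref{thm:inhom}). For analytic~$P$, analytic right hand sides then also produce every finite level of regularity (Theorem~\ref{thm:regularity}).
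\item The solutions of a generic homogeneous equation with real analytic coefficients vanish outside the union of the $x$-simple pieces (Theorem~\ref{thm:generic}). As a result, both italicized conditions above can be dropped (Theorem~\ref{thm:hom}).
\item For each triple $(\Omega,P,f)$, an iteration of countable length decides whether~\eqref{eq:P} has a classical solution and finds the restrictions of all solutions to each slice (Theorem~\ref{thm:criterion}). No countable ordinal bounds this length (Theorem~\ref{thm:ordinals}). We do not obtain such a criterion for solutions of higher regularity.
\end{enumerate}

For a smooth vector field and smooth data, the relation between global solvability and the space of orbits is due to Malgrange~\cite{Malgrange} and to Duistermaat and H\"ormander \cite[Theorem~6.4.2]{DH}. Their results cover $P=\p_x$ on $\CC^\infty(\Omega)$. Related conditions occur in the work of Suzuki~\cite{Suzuki} on holomorphic solutions and of Oshima~\cite{Oshima} on systems with constant coefficients. The existence part of Theorem~\ref{thm:inhom} follows the classical method of characteristics. Its converse combines the usual duality argument for $P$-convexity \cite[Section~10.6]{Hoermander} with Whitney's approximation by Gaussian convolutions~\cite{Whitney}. De Leo~\cite{DeLeo} studied the cokernel of a nonsingular vector field on the whole plane and described its image by limits taken across pairs of inseparable orbits. The scarcity of first integrals caused by inseparable orbits goes back to Wa\.zewski~\cite{Wazewski} and to Haefliger and Reeb~\cite{HR}. The iteration in item~3 adapts the Glaeser--Michael method, which Fefferman and Koll\'ar~\cite{FK} applied to linear algebraic equations. For general set-valued maps, such iterations were considered by Brown~\cite{Brown}.

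\begin{notation*}
The numbers $n$, $m$, $p$ are fixed, and $T$ is the projection of~$\Omega$ to~$\R^n_t$. By $[a,b]$ we mean the closed interval with endpoints $a$ and~$b$ in either order. A vector or matrix function is said to lie in a function space if its entries do. For $r\in\{0,1,\dots,\infty,\omega\}$, $\DO^r(\Omega)$ is the set of operators~\eqref{eq:P} with coefficients in $\CC^r(\Omega)$, and $\DO(\Omega):=\DO^0(\Omega)$. For $P\in\DO^r(\Omega)$ the matrix $M(t;x,a)$ is of class $\CC^r$ in all its arguments. A \emph{$\CC^r$ solution} is a solution whose jet is of class~$\CC^r$, and \emph{classical} means $r=0$. The Wronskian of $d$ solutions is the determinant formed by their jets.

To speak of generic real analytic functions, we use the complex neighborhood
\[
\tilde\Omega:=\big\{z+{\rm i}y\mid z,y\in\R^{n+1},\ |y|<\dist(z,\R^{n+1}\setminus\Omega)\big\}.
\]
Let $\mathcal A(\Omega)$ be the real Fr\'echet space of holomorphic functions on~$\tilde\Omega$ that are real on~$\Omega$, with locally uniform convergence on~$\tilde\Omega$. Restriction identifies it with a subspace of $\CC^\omega(\Omega)$. A Fr\'echet space $\mathcal F$ is \emph{admissible} if $\mathcal A(\Omega)\subseteq\mathcal F\subseteq\CC(\Omega)$ with continuous inclusions. Examples are $\mathcal A(\Omega)$ and $\CC^r(\Omega)$, $0\leqslant r\leqslant\infty$. The operators with $g^p$ the identity matrix and $g^0,\dots,g^{p-1}\in\mathcal F$ form the Baire space $\DO_1(\mathcal F)\simeq\mathcal F^{pm^2}$. A property is \emph{generic} if it holds on a dense $G_\delta$ set.
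\end{notation*}

Section~\ref{sec:sets} contains the geometry of the domain. Homogeneous equations are treated in Section~\ref{sec:hom}. Section~\ref{sec:inhom} deals with solvability for all right hand sides, and Section~\ref{sec:single} with solvability for a given one. The approximation lemma behind the genericity statements is proved in Appendix~\ref{sec:approx}.

\section{Sets separated with respect to a variable}\label{sec:sets}

A \emph{leaf} of~$\Omega$ over~$t$ is a connected component of $\{t\}\times\Omega_t$. Let $L$ be the set of all leaves, with the quotient topology given by the natural map $\pi\colon\Omega\to L$. If $B\subseteq\R^n$ is open and $B\times\{a\}\subset\Omega$, then the union of the leaves meeting $B\times\{a\}$ is the open $x$-simple set
\[
V(B,a):=\big\{(t,x)\mid t\in B,\ \{t\}\times[a,x]\subset\Omega\big\}.
\]

\begin{definition}
Let $(t_0,a),(t_0,b)\in\Omega$. A parameter value $t$ is \emph{joining} for this pair if $\{t\}\times[a,b]\subset\Omega$. The two points are \emph{linked} if $t_0$ is not joining but is a limit of joining values. We write $\Sigma$ for the set of points linked to some point, and $\bar\Sigma$ for its closure in~$\Omega$. The set $\Omega$ is \emph{$x$-separated} if $\Sigma=\varnothing$.
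\end{definition}

We record three properties of a linked pair. First, $(t_0,x_*)\notin\Omega$ for some $x_*$ strictly between $a$ and~$b$. Second, the joining values form an open set, which therefore contains closed balls of positive radii shrinking to~$t_0$. Third, for each open ball $B\ni t_0$ the two points lie in the same component of $\Omega\cap(B\times\R)$, since one can pass between them through $\{t\}\times[a,b]$ for a joining $t$ close to~$t_0$. In particular, $\Sigma$ can be found separately in each component of~$\Omega$.

\begin{lemma}\label{lem:leafspace}
The set $\Sigma$ is a union of leaves, and $\Omega$ is $x$-separated if and only if $L$ is Hausdorff. In that case $L$ is a second countable real analytic manifold with local coordinates~$t$, and $\pi$ is real analytic.
\end{lemma}

\begin{proof}
The map $B\ni t\mapsto\pi(t,a)$ is continuous and injective. It is open because $V(B',a)$ is open for every open $B'\subseteq B$. Countably many such charts cover~$L$, the transition maps are identities, and in a chart $\pi$ is $(t,x)\mapsto t$. Leaves over different values of~$t$ have disjoint neighborhoods. For distinct leaves through $(t_0,a)$ and $(t_0,b)$, the basic neighborhoods $\pi(B\times\{a\})$ and $\pi(B\times\{b\})$ meet exactly when $B$ contains a joining value. Hence two points are linked exactly when their leaves are distinct and have no disjoint neighborhoods.
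\end{proof}

\begin{corollary}\label{cor:plane}
For $n=1$, an open set is $x$-separated if and only if all its components are $x$-simple.
\end{corollary}

\begin{proof}
An $x$-simple component contains no linked pair. Conversely, if $\Omega$ is connected and $x$-separated, then $L$ is a connected one-dimensional manifold with a local homeomorphism $t\colon L\to\R$. So $L$ is an interval and this map is injective.
\end{proof}

\begin{example}\label{ex:helix}
For $n\geqslant2$ let $\Omega=\{(t,x)\mid t_1\cos x+t_2\sin x>0\}$. Rotating $(t_1,t_2)$ by the angle~$-x$ maps $\Omega$ onto a half-space, so $\Omega$ is contractible. Each nonempty slice consists of infinitely many intervals of length~$\pi$ with gaps of length~$\pi$. Two points of different leaves in a slice are thus more than $\pi$ apart and have no joining values. Hence $\Omega$ is connected and $x$-separated but not $x$-simple.
\end{example}

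\begin{lemma}\label{lem:theta}
If $\Omega$ is $x$-separated, then there is a function $\Theta\in\CC^\omega(\Omega)$, constant on leaves, such that $(t,\Theta(t,x))$ lies in the leaf of $(t,x)$ for all $(t,x)\in\Omega$.
\end{lemma}

\begin{proof}
Regard each leaf as an interval of the $x$-axis. Gluing constants by a partition of unity on~$L$, we get continuous functions $\theta_-<\theta_+$ on~$L$ with $\theta_\pm(\ell)\in\ell$ for every leaf~$\ell$. On a real analytic manifold, any continuous function can be approximated by a real analytic one within any positive continuous error bound; see \cite{Grauert} and \cite[Chapter~2, Theorem~5.1]{Hirsch}. Take an analytic $\theta$ with $\theta_-<\theta<\theta_+$ and put $\Theta:=\theta\circ\pi$.
\end{proof}

The next notion is that of \cite[Definition~2.6]{BKP}, with balls in place of intervals.

\begin{definition}\label{def:piece}
An \emph{$x$-simple piece} of~$\Omega$ is an $x$-simple connected component of $\Omega\cap(B\times\R)$, where $B\subseteq\R^n$ is an open ball. The union of all $x$-simple pieces is denoted by~$\Pi$.
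\end{definition}

\begin{lemma}\label{lem:pieces}
We have $\Pi=\Omega\setminus\bar\Sigma$. For each $(t_0,a)\in\Pi$ there is an open ball $B\ni t_0$ such that $V(B,a)$ is a component of $\Omega\cap(B\times\R)$.
\end{lemma}

\begin{proof}
A piece containing one point of a linked pair would contain the other, contrary to $x$-simplicity. Since pieces are open, $\Pi\cap\bar\Sigma=\varnothing$.

Let $(t_0,a)\in\Omega\setminus\bar\Sigma$, and choose a ball $B\ni t_0$ with $B\times\{a\}\subset\Omega\setminus\Sigma$. The set $V(B,a)$ is open, connected and $x$-simple. Suppose that points $(t_k,x_k)\in V(B,a)$ converge to $(t,b)\in\Omega$ with $t\in B$. Then $\{t_k\}\times[a,b]\subset\Omega$ for large~$k$. As $(t,a)\notin\Sigma$, it follows that $\{t\}\times[a,b]\subset\Omega$. Thus $V(B,a)$ is also closed in $\Omega\cap(B\times\R)$, and so it is a piece.
\end{proof}

\section{Generic homogeneous equations\\ and fundamental sets of solutions}\label{sec:hom}

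The mechanism that forces solutions to vanish is visible in \cite[Example~3.1]{BKP}.

\begin{example}
For $u_x=u/(t^2+x^2)$ on $\R^2\setminus\{(0,0)\}$ we have
\[
M(t;-1,1)=\exp\left(-\frac2{|t|}\arctan\frac1{|t|}\right)\to0\quad\mbox{as}\quad t\to0.
\]
Since $u(t,1)$ stays bounded, every classical solution satisfies $u(0,-1)=0$.
\end{example}

In a general domain some leaves are linked only upwards and others only downwards. They call for singular terms of opposite signs, which may cancel. In \cite[Theorem~3.11]{BKP} these terms are kept apart by cutoff functions of~$t$, at the cost of analyticity. We use Baire's theorem instead, so that only one linked pair has to be considered at a time. First we collect the solutions that exist for every operator.

\begin{lemma}\label{lem:existence}
Let $P\in\DO^r(\Omega)$.

{\rm1.} If $\Omega$ is $x$-separated, then $\Phi_x=A\Phi$ has an everywhere invertible matrix solution $\Phi\in\CC^r(\Omega)$.

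{\rm2.} For any $(t_0,a)\in\Pi$ and $\xi\in\R^d$, the equation $Pu=0$ has a classical solution on~$\Omega$ whose jet at $(t_0,a)$ is~$\xi$ and which vanishes on all other leaves over~$t_0$.
\end{lemma}

\begin{proof}
1. Take $\Phi(t,x):=M(t;x,\Theta(t,x))$ with $\Theta$ from Lemma~\ref{lem:theta}.

2. Take $B$ from Lemma~\ref{lem:pieces} and $\chi\in\CC_c^\infty(B)$ with $\chi(t_0)=1$. Put $v:=\chi(t)M(t;x,a)\xi$ on $V(B,a)$ and $v:=0$ elsewhere. This function is continuous because $V(B,a)$ is open and closed in $\Omega\cap(B\times\R)$.
\end{proof}

\begin{lemma}\label{lem:contraction}
Let $(t_0,a)$ and $(t_0,b)$ be linked, let $S_k$, $k\in\mathbb N$, be closed balls of joining values shrinking to~$t_0$, and let $\varepsilon_k>0$. If $\mathcal F$ is admissible, then a generic $P\in\DO_1(\mathcal F)$ satisfies
\begin{equation}\label{eq:small}
\max_{t\in S_k}\|M_P(t;a,b)\|<\varepsilon_k
\end{equation}
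for infinitely many~$k$.
\end{lemma}

\begin{proof}
For two systems with integrable coefficients, formula~\eqref{eq:voc} and Gronwall's inequality give
\begin{equation}\label{eq:gronwall}
\|M(t;a,b)-\tilde M(t;a,b)\|\leqslant{\rm e}^{\|A\|_1+\|\tilde A\|_1}\|A-\tilde A\|_1,
\end{equation}
with $L^1$-norms taken over $\{t\}\times[a,b]$. Hence the set $\mathcal O_k$ of operators satisfying~\eqref{eq:small} is open. By Baire's theorem it is enough to show that $\bigcup_{k\geqslant k_0}\mathcal O_k$ is dense for each~$k_0$.

Fix $P$ and a neighborhood $\mathcal U$ of zero in~$\mathcal F$. Choose $(t_0,x_*)\notin\Omega$ with $x_*$ between $a$ and~$b$, and let $D$ be the ball around this point given by Lemma~\ref{lem:approx}. Choose a compact interval $I\subset[a,b]$ of positive length and an index $k\geqslant k_0$ such that $S_k\times I\subset D$.

Let $P_\lambda$ have the coefficients of $Q_\lambda:=(\p_x+\lambda)^p$ on $S_k\times I$ and those of~$P$ elsewhere. For $t\in S_k$, the matrix $M_{P_\lambda}(t;a,b)$ is a product of three transition matrices. The outer two do not depend on~$\lambda$ and are bounded on~$S_k$. The entries of the middle one are ${\rm e}^{-\lambda h}$ times polynomials in~$\lambda$, where $h=\pm|I|$ has the sign of $a-b$. We may therefore fix $\lambda\in\R$ so that $P_\lambda$ satisfies~\eqref{eq:small}.

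Take $\chi_j\in\CC_c(D\cap\Omega)$ with $0\leqslant\chi_j\leqslant1$, equal to one on $S_k\times I$ and supported within distance $1/j$ of this set. The coefficients of $P+\chi_j(Q_\lambda-P)$ tend to those of $P_\lambda$ in $L^1([a,b])$, uniformly in $t\in S_k$. By~\eqref{eq:gronwall}, one of these operators satisfies~\eqref{eq:small}. The perturbation $\chi_j(Q_\lambda-P)$ has order less than~$p$ and coefficients in $\CC_c(D)$. By Lemma~\ref{lem:approx}, their entries are uniform limits of elements of~$\mathcal U$. Using~\eqref{eq:gronwall} once more, we find an operator in $\mathcal O_k$ whose coefficients differ from those of~$P$ by elements of~$\mathcal U$.
\end{proof}

\begin{theorem}\label{thm:generic}
Let $\mathcal F$ be admissible, for instance $\mathcal F=\mathcal A(\Omega)$. For a generic $P\in\DO_1(\mathcal F)$, the common zero set of the classical solutions of $Pu=0$ is exactly $\bar\Sigma=\Omega\setminus\Pi$, and every smooth solution vanishes on this set together with all its derivatives.
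\end{theorem}

\begin{proof}
By Lemma~\ref{lem:existence}, no point of~$\Pi$ is a common zero.

Fix a linked pair $(t_0,a)$, $(t_0,b)$ and closed balls $S_k$ of joining values with centers $t_k\to t_0$ and radii $\rho_k\to0$. Apply Lemma~\ref{lem:contraction} with $\varepsilon_k:=\rho_k^k$. The jet of a classical solution is bounded near $(t_0,b)$, and $v(t,a)=M(t;a,b)v(t,b)$ for $t\in S_k$. So for generic~$P$ every classical solution satisfies
\[
\max_{t\in S_k}|u(t,a)|=O(\rho_k^k)
\]
along a subsequence. In particular, $u(t_0,a)=0$. If $u$ is smooth, fix $q\in\mathbb N$. By Taylor's formula, along the subsequence the polynomials
\[
y\mapsto\sum_{|\kappa|\leqslant q}\p_t^\kappa u(t_k,a)\,\rho_k^{|\kappa|}\frac{y^\kappa}{\kappa!}
\]
are $O(\rho_k^{q+1})$ on the unit ball, and hence so are their coefficients. Letting $k\to\infty$ gives $\p_t^\kappa u(t_0,a)=0$ for $|\kappa|\leqslant q$.

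Now let $(t_0,a)$ run through a countable dense subset of~$\Sigma$ and intersect the resulting dense $G_\delta$ sets of operators. For $P$ in the intersection, every classical solution vanishes on~$\Sigma$, and so does every $t$-derivative of a smooth solution. Since $\Sigma$ is a union of leaves, these identities may be differentiated in~$x$. They extend to $\bar\Sigma$ by continuity.
\end{proof}

As in \cite[Definition~3.2]{BKP}, classical solutions $\varphi^1,\dots,\varphi^d$ of $Pu=0$ form a \emph{fundamental set} if each classical solution equals $\sum_j\zeta^j(t)\varphi^j$ for unique $\zeta^1,\dots,\zeta^d\in\CC(T)$. The Wronskian of a fundamental set can have zeros, but a weaker kind of independence always holds.

\begin{lemma}\label{lem:independent}
The restrictions of a fundamental set to any nonempty slice are linearly independent.
\end{lemma}

\begin{proof}
Otherwise, after a constant linear change of the set, the jet $v$ of $\varphi^1$ vanishes on the slice over some $t_0\in T$. Choose $\chi_k\in\CC_c(\Omega)$ so that near each point of~$\Omega$ one of them equals one. The functions $\mu_k(t):=\max_x|(\chi_kv)(t,x)|$ are continuous on~$\R^n$ and vanish at~$t_0$. Thus
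\[
\zeta(t):=\Big(|t-t_0|+\sum_{k=1}^\infty2^{-k}\min\{1,\mu_k(t)\}\Big)^{1/2}
\]
is continuous and vanishes only at~$t_0$, and $v=O(\zeta^2)$ near each point of the slice. Hence $v/\zeta$, extended by zero, is continuous on~$\Omega$. It solves $v_x=Av$ on every leaf, so it is the jet of a classical solution $\sum_j\eta^j\varphi^j$. Then $\varphi^1=\sum_j\zeta\eta^j\varphi^j$, and uniqueness gives $\zeta\eta^1=1$. This fails at~$t_0$.
\end{proof}

\begin{theorem}\label{thm:hom}
Let $\mathcal K$ be any class of operators with $\DO_1(\mathcal A(\Omega))\subseteq\mathcal K\subseteq\DO(\Omega)$. Every equation $Pu=0$ with $P\in\mathcal K$ has
\begin{itemize}\itemsep=0ex
\item[{\rm1.}] a nonzero classical solution if and only if $\Omega$ has an $x$-simple piece;
\item[{\rm2.}] a nonzero real analytic solution if and only if some component of~$\Omega$ is $x$-separated (here we assume $\mathcal K\subseteq\DO^\omega(\Omega)$);
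\item[{\rm3.}] $d$ classical solutions with nowhere vanishing Wronskian if and only if $\Omega$ is $x$-separated;
\item[{\rm4.}] a fundamental set of solutions if and only if $\Omega$ is $x$-simple.
\end{itemize}
\end{theorem}

\begin{proof}
Sufficiency in items 1--3 follows from Lemma~\ref{lem:existence}. In item~2 we apply it to one component and extend the solution by zero. If $\Omega$ is $x$-simple, then $\Theta$ depends only on~$t$, and the jet of any solution is $\Phi(t,x)v(t,\Theta(t))$. So the columns of~$\Phi$ are the jets of a fundamental set.

For necessity, take $P\in\DO_1(\mathcal A(\Omega))$ as in Theorem~\ref{thm:generic}. If $\Pi=\varnothing$, its only classical solution is zero. If each component of~$\Omega$ meets~$\Sigma$, then an analytic solution has a zero of infinite order in each component and is therefore zero. If $\Sigma\ne\varnothing$, all Wronskians vanish on~$\Sigma$. This proves items 1--3.

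Suppose that both this $P$ and $\p_x^p$ have fundamental sets. By Lemma~\ref{lem:independent}, for either operator the restrictions of the solutions to any nonempty slice form a space of dimension~$d$. For~$P$, this space is zero if the slice contains no leaf of~$\Pi$. By Lemma~\ref{lem:existence} it has dimension at least $2d$ if the slice contains two. Hence $\Pi$ has exactly one leaf over each $t\in T$. Lemma~\ref{lem:pieces} now shows that each $t\in T$ lies in a ball $B$ for which $\Pi\cap(B\times\R)=V(B,a)$ is closed in $\Omega\cap(B\times\R)$. So $\Pi$ is open and closed in~$\Omega$.

Consequently, two arbitrary polynomials in~$x$ of degree less than~$p$, taken on $\Pi$ and on $\Omega\setminus\Pi$ respectively, define a solution of $\p_x^pu=0$. On a slice meeting $\Omega\setminus\Pi$ these solutions would span a space of dimension~$2d$. Therefore $\Omega=\Pi$, and $\Omega$ is $x$-simple.
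\end{proof}

\section{Solvability of inhomogeneous equations\\ for all right hand sides}\label{sec:inhom}

On the punctured plane, solvability of $u_x=f$ forces $\int_{-1}^1f(t,x)\,{\rm d}x$ to stay bounded as $t\to0$, although $f$ may grow arbitrarily fast at the puncture. Any linked pair yields a similar constraint for any operator.

\begin{lemma}\label{lem:functionals}
Let $\Omega$ not be $x$-separated and let $P\in\DO(\Omega)$. There are continuous linear functionals $\Lambda_k$, $k\in\mathbb N$, on $\CC(\Omega,\R^m)$ with the following properties.

{\rm1.} If $Pu=f$ has a classical solution, or if $P\in\DO^\infty(\Omega)$ and it has a distributional solution, then $\Lambda_kf\to0$.

{\rm2.} If $\mathcal F$ is admissible, then on each neighborhood of zero in $\mathcal F^m$ all but finitely many $\Lambda_k$ are unbounded.
\end{lemma}

\begin{proof}
Let $(t_0,a)$ and $(t_0,b)$ be linked, $a<b$. Choose a closed ball $B$ centered at~$t_0$ and $\delta>0$ such that
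\[
K:=B\times\big([a-\delta,a]\cup[b,b+\delta]\big)\subset\Omega.
\]
Let $S_k\subset B$ be closed balls of joining values shrinking to~$t_0$. Take nonzero smooth functions $\beta_k(t)$ supported in the interiors of the~$S_k$, a function $\eta\in\CC_c^\infty\big((a-\delta,b+\delta)\big)$ equal to one on $[a,b]$, and $\xi\in\R^d\setminus\{0\}$. On $S_k\times[a-\delta,b+\delta]$ the function $y:=M(t;b,x)^{\mathsf T}\xi$ has no zeros and solves $y_x=-A^{\mathsf T}y$. Put
\[
\psi_k:=\beta_k\eta y,\qquad
\omega_k:=-\p_x\psi_k-A^{\mathsf T}\psi_k=-\beta_k\eta'y,\qquad
\Lambda_kf:=\int_\Omega\psi_k\cdot F\,{\rm d}t\,{\rm d}x.
\]
All $\omega_k$ are supported in~$K$. Multiplying each $\beta_k$ by a small positive constant, we arrange that $\sup|\omega_k|\leqslant1/k$. If $P$ is smooth, we arrange the same bound for all derivatives of $\omega_k$ up to order~$k$, so that $\omega_k\to0$ in $\mathcal D(\Omega)$. For a solution $v$ of~\eqref{eq:system}, integration by parts gives $\Lambda_kf=\langle v,\omega_k\rangle\to0$. This is property~1.

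Split $y$ into blocks $y^1,\dots,y^p\in\R^m$. The adjoint system expresses $y^{j-1}$ linearly through $y^j_x$ and~$y^p$ for $j=2,\dots,p$. Hence $y^p$ cannot vanish on an interval of the $x$-axis for any fixed $t\in S_k$. Also
\[
\Lambda_kf=\int_\Omega w_k\cdot f\,{\rm d}t\,{\rm d}x,\qquad
w_k:=\beta_k\eta\,\big((g^p)^{-1}\big)^{\mathsf T}y^p\in\CC_c(\Omega).
\]
Let $\mathcal U$ be a neighborhood of zero in~$\mathcal F$. Take $(t_0,x_*)\notin\Omega$ with $a<x_*<b$ and the ball $D$ around it from Lemma~\ref{lem:approx}. For all large~$k$ the function $w_k$ is not identically zero on~$D$, so $\Lambda_k$ is unbounded on $\CC_c(D,\R^m)$. By Lemma~\ref{lem:approx} it is unbounded on~$\mathcal U^m$.
\end{proof}

\begin{theorem}\label{thm:inhom}
Let $r\in\{0,1,\dots,\infty,\omega\}$ and $P\in\DO^r(\Omega)$. The following are equivalent:
\begin{itemize}\itemsep=0ex
\item[{\rm(i)}] $\Omega$ is $x$-separated.
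\item[{\rm(ii)}] $Pu=f$ has a $\CC^r$ solution for every $f\in\CC^r(\Omega)$.
\item[{\rm(iii)}] $Pu=f$ has a classical solution for every $f\in\mathcal A(\Omega)$.
\end{itemize}
If $r\in\{\infty,\omega\}$, they are also equivalent to each of the following:
\begin{itemize}\itemsep=0ex
\item[{\rm(iv)}] $Pu=f$ has a distributional solution for every $f\in\mathcal D'(\Omega)$.
\item[{\rm(v)}] $Pu=f$ has a distributional solution for every $f\in\mathcal A(\Omega)$.
\end{itemize}
If {\rm(i)} fails and $\mathcal F$ is admissible, then the $f\in\mathcal F^m$ for which a classical solution exists form a meager subspace of codimension $2^{\aleph_0}$. For $r\in\{\infty,\omega\}$ the same holds for distributional solutions.
\end{theorem}

\begin{proof}
Assume (i). With $\Theta$ from Lemma~\ref{lem:theta}, the function
\[
v(t,x):=\int_{\Theta(t,x)}^xM(t;x,x')F(t,x')\,{\rm d}x'
\]
is of class $\CC^r$ and solves~\eqref{eq:system}, because $\Theta_x=0$. This gives (ii), and hence (iii).

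For (iv), the substitution $v=\Phi w$ from Lemma~\ref{lem:existence} reduces the problem to scalar equations $w_x=G$ with $G\in\mathcal D'(\Omega)$. Consider first $V=V(B,a)$, where $B\times(a-\delta,a+\delta)\subset\Omega$. Take $\rho\in\CC_c^\infty\big((a-\delta,a+\delta)\big)$ with integral one and put
\[
(R\varphi)(t,x):=\int_{-\infty}^x\Big(\varphi(t,x')-\rho(x')\int_\R\varphi(t,x'')\,{\rm d}x''\Big)\,{\rm d}x',\qquad\varphi\in\mathcal D(V).
\]
The support of $R\varphi$ lies in the union of the segments from the points $(t,x)\in\supp\varphi$ to the points of $\{t\}\times\supp\rho$. This union is a compact subset of~$V$. Thus $R$ maps $\mathcal D(V)$ continuously into itself, and $R\p_x\varphi=\varphi$. Hence $w:=-G\circ R$ solves $w_x=G$ on~$V$. Cover $\Omega$ by such sets $V_j$, with solutions~$w_j$, and let $(\chi_j)$ be a smooth partition of unity on~$L$ subordinate to $(\pi(V_j))$. Since $\p_x(\chi_j\circ\pi)=0$, the locally finite sum $\sum_j(\chi_j\circ\pi)w_j$ is a solution on~$\Omega$. This gives (iv), and hence (v).

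It remains to prove the assertions for the case that (i) fails, since they contain all the converse implications. By Lemma~\ref{lem:functionals}, the sequence $(\Lambda_k)$ is not equicontinuous on~$\mathcal F^m$. By the Banach--Steinhaus theorem, the set of~$f$ for which $(\Lambda_kf)$ is bounded is meager. It contains every $f$ for which a solution exists.

For the codimension we argue as in Eidelheit's interpolation theorem~\cite{Eidelheit}. Let $\|\cdot\|_j$ be increasing seminorms defining the topology of~$\mathcal F^m$. Choose $k_1<k_2<\cdots$ recursively so that $\Lambda_{k_j}$ is unbounded on
\[
\mathcal U_j:=\big\{f\mid\|f\|_j\leqslant2^{-j},\ |\Lambda_{k_i}f|\leqslant2^{-j}\mbox{ for }i<j\big\}.
\]
As $\mathcal U_j$ is convex and symmetric, $\Lambda_{k_j}(\mathcal U_j)=\R$. Given $\lambda>1$, choose successively $f_j\in\mathcal U_j$ with $\Lambda_{k_j}(f_1+\dots+f_j)=\lambda^j$. The series $f^{(\lambda)}:=\sum_jf_j$ converges in~$\mathcal F^m$, and $|\Lambda_{k_j}f^{(\lambda)}-\lambda^j|\leqslant2^{-j}$. For any nontrivial finite linear combination $f$ of the functions~$f^{(\lambda)}$, the sequence $(\Lambda_{k_j}f)$ is unbounded, so $Pu=f$ has no solution. The codimension is therefore at least~$2^{\aleph_0}$, which is the cardinality of $\CC(\Omega)$.
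\end{proof}

By Corollary~\ref{cor:plane}, this theorem contains \cite[Theorems~4.3 and~4.4]{BKP}. On a set that is not $x$-separated, even a solvable equation with analytic data may have no regular solution.

\begin{theorem}\label{thm:regularity}
Let $\Omega$ not be $x$-separated and let $P\in\DO^\omega(\Omega)$. For each of the pairs
\[
(\mathcal D',\CC^0),\qquad(\CC^k,\CC^{k+1}),\ \ k=0,1,\dots,\qquad(\CC^\infty,\CC^\omega)
\]
there is $f\in\CC^\omega(\Omega)$ such that $Pu=f$ has a solution of the first class and none of the second.
\end{theorem}

\begin{proof}
Take linked points $(t_0,a)$, $(t_0,b)$, with leaves $\ell_a$, $\ell_b$, and joining values $t_j\to t_0$. Put $r_j:=|t_j-t_0|>0$. The pairs $(v(t_j,a),v(t_j,b))$ coming from homogeneous solutions along $\{t_j\}\times[a,b]$ form a $d$-dimensional subspace of~$\R^{2d}$. Let $\nu_j$ be a unit normal to it. Passing to a subsequence, we assume that $\nu_j\to e=(e_a,e_b)$ and $\nu_j\cdot e\geqslant1/2$.

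Let $\sigma$ be a locally integrable function on~$\R^n$ that is analytic away from~$t_0$. For a small open ball $B\ni t_0$, let $\varphi^a$ be the analytic solution of $Pu=0$ on $V_a:=V(B,a)$ whose jet at $x=a$ is~$e_a$. The open sets $V_a$ and $\Omega\setminus\ell_a$ cover~$\Omega$, and $\sigma\varphi^a$ is analytic on their intersection. The first cohomology group of~$\Omega$ with coefficients in the sheaf of real analytic functions vanishes \cite{Cartan,Grauert}. Hence there are $u^a\in\CC^\omega(\Omega\setminus\ell_a)$ and $h^a\in\CC^\omega(V_a)$ with $u^a=\sigma\varphi^a+h^a$ on the intersection. Extend $u^a$ to~$\Omega$ by this formula. Then $Pu^a$ is analytic on~$\Omega$, as it equals $Ph^a$ on~$V_a$. Define $u^b$ in the same way, and put $u:=u^a+u^b$ and $f_\sigma:=Pu\in\CC^\omega(\Omega)$.

The jet of~$u$ is at least as regular as~$\sigma$. Near $t_0$, the pair of its values at $(t,a)$ and $(t,b)$ equals $\sigma(t)e$ plus an analytic function. If $\tilde u$ is a $\CC^r$ solution of $P\tilde u=f_\sigma$, then $u-\tilde u$ solves the homogeneous equation over each~$t_j$. Therefore
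\begin{equation}\label{eq:sigma}
\sigma(t_j)=\frac{\nu_j\cdot h(t_j)}{\nu_j\cdot e}\quad\mbox{for all large }j,
\end{equation}
where $h$ is some $\R^{2d}$-valued germ of class $\CC^r$ at~$t_0$. In each case we choose $\sigma$ for which this is impossible.

For the first pair take $\sigma=|t-t_0|^{-1/2}$. The left hand side of~\eqref{eq:sigma} is unbounded, and the right hand side is bounded.

For the second take $\sigma=|t-t_0|^\gamma$ with $k<\gamma<k+1$. By Taylor's formula, the right hand sides of~\eqref{eq:sigma} with $h\in\CC^{k+1}$ span a finite-dimensional space modulo sequences that are $O(r_j^{k+1})$. The sequences $(r_j^\gamma)$ are linearly independent modulo such sequences. So~\eqref{eq:sigma} can hold for only finitely many~$\gamma$.

For the third take $\sigma_\gamma=\exp(-\gamma|t-t_0|^{-2})$ with $\gamma>0$. Identify sequences that agree for large~$j$. The right hand sides of~\eqref{eq:sigma} with analytic~$h$ form a finitely generated module over the Noetherian ring of analytic germs at~$t_0$. If it contained all the sequences $(\sigma_\gamma(t_j))$, the submodule they generate would be generated by finitely many of them. Then there would be $\gamma_0>0$ with $\sigma_\gamma(t_j)=O(\sigma_{\gamma_0}(t_j))$ for every $\gamma>0$. This is false for $\gamma<\gamma_0$.
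\end{proof}

\section{Solvability for a given right hand side}\label{sec:single}

Now fix an arbitrary $\Omega$, an operator $P\in\DO(\Omega)$ and $f\in\CC(\Omega)$. For $t\in T$, let $H^0_t$ be the set of all solutions $v\colon\Omega_t\to\R^d$ of~\eqref{eq:system} with this value of the parameter. It is an affine space, of infinite dimension if $\Omega_t$ has infinitely many components. Following the Glaeser refinement of \cite[Section~2]{FK}, we repeatedly discard the solutions that cannot be approximated from all nearby slices.

\begin{definition}\label{def:refinement}
For an ordinal~$\alpha$, let $H^{\alpha+1}_t$ consist of those $v\in H^\alpha_t$ for which
\[
\lim_{s\to t}\ \inf_{w\in H^\alpha_s}\ \max_{x\in X}|w(x)-v(x)|=0
\quad\mbox{for every finite nonempty }X\subset\Omega_t,
\]
where $\inf\varnothing=\infty$. For a limit ordinal~$\alpha$, put $H^\alpha_t:=\bigcap_{\beta<\alpha}H^\beta_t$.
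\end{definition}

Here $X\subset\Omega_s$ for $s$ close to~$t$. By~\eqref{eq:voc} it is enough to use sets $X\subset\mathbb Q$. Transfinite induction shows that each $H^\alpha_t$ is empty or an affine space closed under pointwise convergence. It also shows that $H^\alpha_t$ depends only on the equation over an arbitrarily small neighborhood of~$t$, and that it contains $v(t,\cdot)$ whenever $v$ is the jet of a classical solution over such a neighborhood.

\begin{theorem}\label{thm:criterion}
There is a countable ordinal $\alpha$ such that $H^{\alpha+1}_t=H^\alpha_t=:H^*_t$ for all $t\in T$. The equation $Pu=f$ has a classical solution on~$\Omega$ if and only if $H^*_t\ne\varnothing$ for all $t\in T$. In this case $H^*_t$ is exactly the set of restrictions to $\Omega_t$ of the jets of classical solutions.
\end{theorem}

\begin{proof}
Let $X\subset\mathbb Q$ be finite and let $O\subset(\R^d)^X$ be an open ball with rational center and radius. Denote by $W^\alpha(X,O)$ the interior of
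\[
\big\{s\in T\mid X\subset\Omega_s\mbox{ and }w|_X\in O\mbox{ for some }w\in H^\alpha_s\big\}.
\]
An element $v\in H^\alpha_t$ lies in $H^{\alpha+1}_t$ exactly when $t\in W^\alpha(X,O)$ for all pairs with $X\subset\Omega_t$ and $v|_X\in O$. The open sets $W^\alpha(X,O)$ decrease with~$\alpha$. For each pair $(X,O)$ and each rational open ball $B\subset\R^n$, take the least countable $\alpha$ with $B\not\subseteq W^\alpha(X,O)$, if there is one. These countably many ordinals have a countable upper bound~$\alpha_0$. Then $W^{\alpha_0+1}(X,O)=W^{\alpha_0}(X,O)$ for all pairs, and so $H^{\alpha_0+2}_t=H^{\alpha_0+1}_t$ for all~$t$.

The jet of a classical solution restricts to an element of each~$H^*_t$. Conversely, assume that no $H^*_t$ is empty, and fix $t_0\in T$ and $v_0\in H^*_{t_0}$. We construct a solution whose jet restricts to~$v_0$.

Enumerate all sets $B_j\times\{x_j\}\subset\Omega$ in which $B_j$ is a closed rational ball and $x_j\in\mathbb Q$. In the Fr\'echet space $E:=(\R^d)^{\mathbb N}$ consider the nonempty convex sets
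\[
\Gamma(t):=\big\{y\in E\mid\mbox{there is }v\in H^*_t\mbox{ with }y_j=v(x_j)\mbox{ for all $j$ such that }t\in B_j\big\}.
\]
The points $x_j$ with $t\in B_j$ meet every component of~$\Omega_t$. Hence $y$ determines~$v$, and convergence of a sequence of elements $y$ implies pointwise convergence of the corresponding~$v$. So $\Gamma(t)$ is closed.

The map $\Gamma$ is lower semicontinuous. Indeed, let $y\in\Gamma(t)$ correspond to~$v$, let $J\subset\mathbb N$ be finite, and let $\varepsilon>0$. Since the family $H^*$ is unchanged by refinement, for each $s$ close to~$t$ there is $w\in H^*_s$ with $|w(x_j)-y_j|<\varepsilon$ for all $j\in J$ such that $t\in B_j$. For the other $j\in J$ we have $s\notin B_j$ when $s$ is close to~$t$. Put $y'_j:=w(x_j)$ if $s\in B_j$ and $y'_j:=y_j$ otherwise. Then $y'\in\Gamma(s)$ and $|y'_j-y_j|<\varepsilon$ for $j\in J$.

Lower semicontinuity is preserved if we replace $\Gamma(t_0)$ by a single one of its points, which we choose to correspond to~$v_0$. By Michael's theorem~\cite{Michael}, a lower semicontinuous map from a paracompact space to the nonempty closed convex subsets of a Fr\'echet space has a continuous selection. Let $y(t)$ be such a selection and $v(t,\cdot)\in H^*_t$ the corresponding solutions. On $V(\mathop{\rm int}B_j,x_j)$ the function $v$ is given by~\eqref{eq:voc} with the continuous initial value $y_j(t)$ at $x=x_j$. These open sets cover~$\Omega$, so $v$ is continuous and is the jet of the required solution.
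\end{proof}

\begin{corollary}
Let $f=0$. If $Pu=0$ has a fundamental set of solutions, then $\dim H^*_t=d$ for all $t\in T$. The converse holds if the components of~$T$ are contractible, in particular for $n=1$.
\end{corollary}

\begin{proof}
The first claim follows from Theorem~\ref{thm:criterion} and Lemma~\ref{lem:independent}. Conversely, choose $d$ solutions whose jets restrict to a basis of~$H^*_{t_0}$. There are $d$ evaluations of jet components at points of $\Omega_{t_0}$ that give an invertible matrix on this basis. The matrix stays invertible for $t$ near~$t_0$. Thus the chosen solutions give a basis of $H^*_t$ there, in which every solution has continuous coordinates. So the spaces $H^*_t$ form a vector bundle over~$T$ whose continuous sections are the classical solutions. This bundle is trivial, and a global frame is a fundamental set.
\end{proof}

When the number of leaves in a slice is bounded, the iteration is finite. The proof is the dimension count of Glaeser~\cite{Glaeser}, in the form used in~\cite{FK}.

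\begin{proposition}
If every slice has at most $q$ components, then $H^*_t=H^{2qd+2}_t$ for all $t\in T$.
\end{proposition}

\begin{proof}
Put $N:=qd$ and $\dim\varnothing:=-1$. Affine independence of finitely many functions is detected on a finite set and survives small perturbations there. Hence $\dim H^l_s\geqslant\dim H^{l+1}_t$ for all $s$ near~$t$.

We show by induction on~$k$ that $\dim H^{2k}_t>N-k$ implies $H^l_t=H^{2k}_t$ for all $l\geqslant2k$. For $k=0$ the hypothesis never holds. Suppose that $\dim H^{2k+2}_t\geqslant N-k$. Then $\dim H^{2k+1}_s\geqslant N-k$ for $s$ in an open neighborhood of~$t$. For these $s$ we have $H^{2k+1}_s=H^{2k}_s$: by induction if $\dim H^{2k}_s>N-k$, and by equality of dimensions otherwise. Since refinement is local, nothing changes afterwards in this neighborhood. This completes the induction. Now take $k=N+1$ and note that empty sets stay empty.
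\end{proof}

In general the length of the iteration in Theorem~\ref{thm:criterion} cannot be reduced.

\begin{theorem}\label{thm:ordinals}
For every countable ordinal $\alpha$ there are an open set $\Omega\subset\R^2$ and $f\in\CC^\infty(\Omega)$ such that $u_x=f$ has no classical solution, although $H^\alpha_t\ne\varnothing$ for all~$t$.
\end{theorem}

\begin{proof}
A \emph{wall} is a closed set $Z$ with $Z_*\subseteq Z\subseteq\R\times[0,1]$, where $Z_*:=\{|t|\geqslant1\}\times[0,1]$. Consider the equation $u_x=0$ on $\R^2\setminus Z$. We say that $Z$ is \emph{$\alpha$-tight} at~$t$ if $H^\alpha_t$ contains a function equal to $0$ for $x<0$ and to $1$ for $x>1$. We say that $Z$ \emph{leaks} at~$t$ if $u(t,-1)=u(t,2)$ for every classical solution over any neighborhood of~$t$. For this equation, Definition~\ref{def:refinement} is invariant under affine changes of~$t$ and of~$x$. Moreover, by induction on~$\alpha$, elements of $H^\alpha_t$ restrict to elements of $H^\alpha_t$ when the domain is made smaller.

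We first construct, for each countable~$\alpha$, a wall $Z_\alpha$ that is $\alpha$-tight at every~$t$ and leaks at~$0$. Put
\[
Z_0:=Z_*\cup\big([-1,0]\times\{0\}\big)\cup\big([0,1]\times\{1\}\big).
\]
It meets every vertical line, so it is $0$-tight. Limits from the left and from the right give $u(0,2)=u(0,1/2)=u(0,-1)$, so it leaks at~$0$.

For $\alpha>0$, choose ordinals $\alpha_k<\alpha$ such that each $\beta<\alpha$ satisfies $\beta\leqslant\alpha_k$ for all large~$k$. Put $t_k:=2^{-k}$, $k\geqslant1$. The intervals $I_k:=[3t_k/4,5t_k/4]$ are disjoint. Let $Y$ be the wall obtained from the strip $\R\times[0,1]$ by replacing its part over each $I_k$ with the image of $Z_{\alpha_k}\cap\{|t|\leqslant1\}$ under $t\mapsto t_k(1+t/4)$. It leaks at each~$t_k$, and hence at~$0$ by continuity. Over a neighborhood of any $t\ne0$ it coincides with the full strip or with one rescaled wall~$Z_{\alpha_k}$. So it is $\alpha$-tight for $t<0$, and for each $\beta<\alpha$ it is $\beta$-tight at all sufficiently small $t\ne0$. The slice over $0$ is $\R\setminus[0,1]$, and induction on $\beta\leqslant\alpha$ now shows that $Y$ is $\beta$-tight at~$0$. Thus $Y$ is $\alpha$-tight for all $t\leqslant0$.

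Let $Y_1$ and $Y_2$ be the images of~$Y$ under $(t,x)\mapsto(t,x/3)$ and $(t,x)\mapsto(-t,(x+2)/3)$, and put $Z_\alpha:=Z_*\cup Y_1\cup Y_2$. By restriction from $\R^2\setminus Y_1$ for $t\leqslant0$, and from $\R^2\setminus Y_2$ for $t\geqslant0$, this wall is $\alpha$-tight everywhere. If $u$ is a solution outside $Z_\alpha$ for $t$ near~$0$, then $u(t,\min\{x,1/2\})$ and $u(t,\max\{x,1/2\})$ are solutions outside $Y_1$ and~$Y_2$, respectively. Hence $u(0,-1)=u(0,1/2)=u(0,2)$, and the construction is complete.

To prove the theorem, build $Y$ as above but with all $\alpha_k=\alpha$, and put $\Omega:=\R^2\setminus Y$. Take $\eta\in\CC^\infty(\R)$ with $\eta=0$ for $x\leqslant1/3$ and $\eta=1$ for $x\geqslant2/3$. Let $f:=\eta'(x)/t$ for $t\ne0$ and $f:=0$ for $t=0$. This function is smooth on~$\Omega$ because $\{0\}\times[0,1]\subset Y$. For $t\ne0$, the function $\eta(x)/t$ is a particular solution of $u_x=f$. Since $Y$ leaks at~$t_k$, a classical solution would satisfy $u(t_k,2)-u(t_k,-1)=1/t_k$, contrary to continuity at $t=0$.

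On the other hand, for $t\ne0$ the set $H^\beta_t$ of the equation $u_x=f$ is the translate by $\eta/t$ of that of $u_x=0$. By tightness, for $\beta\leqslant\alpha$ it contains a function vanishing outside $[0,1]$. Induction on~$\beta$ then gives $0\in H^\alpha_0$. So no $H^\alpha_t$ is empty.
\end{proof}

\appendix

\section{Analytic functions concentrated near a point\\ outside the domain}\label{sec:approx}

The following lemma, used in Sections~\ref{sec:hom} and~\ref{sec:inhom}, is a variant of an estimate in Whitney's proof of his approximation theorem~\cite{Whitney}.

\begin{lemma}\label{lem:approx}
Let $\mathcal F$ be admissible, let $\mathcal U$ be a neighborhood of zero in~$\mathcal F$, and let $z_*\in\R^{n+1}\setminus\Omega$. There is an open ball $D\subset\R^{n+1}$ centered at~$z_*$ such that every $g\in\CC_c(D)$ is the uniform limit on~$\Omega$ of functions from~$\mathcal U$.
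\end{lemma}

\begin{proof}
Since $\mathcal A(\Omega)$ embeds continuously in~$\mathcal F$, there are a compact set $K\subset\tilde\Omega$ and $\varepsilon>0$ such that $\mathcal U$ contains all $h\in\mathcal A(\Omega)$ with $\max_K|h|<\varepsilon$. On $\tilde\Omega$ we have $|z-z_*|>|y|$. By compactness there is $\delta>0$ with $|z-z_*|\geqslant|y|+2\delta$ for all $z+{\rm i}y\in K$. Let $D$ have radius~$\delta$. For $g\in\CC_c(D)$, the entire functions
\[
g_j(\zeta):=\Big(\frac j\pi\Big)^{(n+1)/2}\int_Dg(w)\exp\Big(-j\sum_{l=1}^{n+1}(\zeta_l-w_l)^2\Big)\,{\rm d}w
\]
are real on $\R^{n+1}$ and converge there uniformly to~$g$. For $\zeta=z+{\rm i}y\in K$ and $w\in D$,
\[
\mathop{\rm Re}\sum_{l=1}^{n+1}(\zeta_l-w_l)^2=|z-w|^2-|y|^2\geqslant\delta^2.
\]
Hence $\max_K|g_j|\leqslant(j/\pi)^{(n+1)/2}{\rm e}^{-j\delta^2}\|g\|_{L^1}\to0$, and $g_j\in\mathcal U$ for all large~$j$.
\end{proof}

\end{document}
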